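\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\title[Hamiltonian stable self-shrinkers]{Rigidity theorems for Hamiltonian stable Lagrangian self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\n{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\CC{\mathbb C}
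\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cF{\mathcal F}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the Lagrangian self-shrinkers in $\mathbb C^n$ which are $F$-stable under
Hamiltonian variations. We prove that the plane and the Clifford torus are the only
oriented ones in $\mathbb C^2$ on which $e^{-i\theta}F$ has Gaussian mean zero, where $F$ is
the position vector and $\theta$ the Lagrangian angle. This classifies the stable surfaces
with an orientation-preserving central symmetry, compact or not and of any genus. In every
dimension we prove the sharp bound $\lambda_1\leq4n/N^2$ for the drift Laplacian of a
Lagrangian self-shrinker with minimal Maslov number $N\geq2$, so that stability forces
$N<2\sqrt n$ when $n\geq2$. We also show that the product of $n$ circles is the only stable
compact homogeneous example. The classification of stable surfaces without the mean zero
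condition is left open.
\end{abstract}

\maketitle

\section{Introduction}

An immersion $F:\Sigma^n\to\RR^m$ is a \emph{self-shrinker} if its mean curvature vector
satisfies
\begin{equation}\label{eqn-shrinker}
H=-F^{\perp} .
\end{equation}
By the monotonicity formula of Huisken \cite{Hui90}, self-shrinkers are the models for
singularities of the mean curvature flow. Colding and Minicozzi \cite{CM12} introduced
$F$-stability in order to single out the models which cannot be perturbed away, and showed
that the generic ones among hypersurfaces are the planes, spheres and cylinders. The second
variation in higher codimension was studied by Andrews, Li and Wei \cite{ALW14}, Arezzo and
Sun \cite{AS13}, and Lee and Lue \cite{LL15}.

For the Lagrangian mean curvature flow in $\CC^n$ the answer depends on the perturbations
one admits. Li and Zhang \cite{LZ17} proved that a closed Lagrangian self-shrinker with
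first Betti number at least two is unstable under Lagrangian variations. The oriented
Lagrangian shrinking surfaces which are stable under all normal variations are classified
in \cite{Sta26}, and Braxton, Lee and Zhu \cite{BLZ26} found that a M\"obius band of Lee
and Wang \cite{LW09} is stable. These notions of stability allow the periods of the
Liouville form to change. A perturbation which keeps the Hamiltonian isotopy class has a
variation field $J\n u$ with $u$ a function, and stability under such fields is called
\emph{Hamiltonian $F$-stability}. It is a weaker condition: the Clifford torus
\begin{equation*}
T^n=\{z\in\CC^n:\ |z_1|=\dots=|z_n|=1\}
\end{equation*}
satisfies it, although for $n\geq2$ it is unstable in the two stronger senses. Li and Zhang
\cite{LZ17} in the closed case, and Yang \cite{Yan13} in the complete case, characterised
Hamiltonian $F$-stability by the spectrum of the drift Laplacian
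$\cL=\Delta-\la F,\n(\cdot)\ra$.

The problem is then to find the self-shrinkers which satisfy this spectral condition. In
$\CC^2$ the plane, the cylinder $S^1\times\RR$ and $T^2$ do. We know of no earlier
classification, even among tori; the closest analogue is the theorem of Urbano
\cite{Urb93} that a Hamiltonian stable minimal Lagrangian torus in $\mathbb{CP}^2$ is a
Clifford torus. One difficulty is that $T^2$ is only weakly stable. As Evans, Lotay and
Schulze \cite{ELS20} showed, it has Hamiltonian Jacobi fields which do not come from
rotations, and it is not a local minimiser of the entropy in its Hamiltonian isotopy class.

Let $\theta$ be the Lagrangian angle of an oriented Lagrangian self-shrinker. We call the
self-shrinker \emph{balanced} if
\begin{equation}\label{eqn-int-balanced}
\int_{\Sigma}e^{-i\theta}F\;e^{-|F|^2/2}\,d\mu=0\qquad\text{in }\CC^n .
\end{equation}
Our main theorem solves the problem for balanced surfaces.

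\begin{thmA}
Let $F:\Sigma^2\to\CC^2$ be a properly immersed, oriented, balanced Lagrangian
self-shrinker. Then $F$ is Hamiltonian $F$-stable if and only if it is an embedding onto a
Lagrangian plane or, up to a unitary transformation, onto the Clifford torus $T^2$.
\end{thmA}

Nothing is assumed about the genus, the ends, the curvature or the self-intersections of
the surface. Condition \eqref{eqn-int-balanced} consists of four real equations, and a
single symmetry of finite order is often enough to imply them.

\begin{corB}
Let $F:\Sigma^2\to\CC^2$ be a properly immersed, oriented, Hamiltonian $F$-stable
Lagrangian self-shrinker. Suppose that $F\circ\phi=UF$, where $\phi$ is an
orientation-preserving diffeomorphism of\/ $\Sigma$ and $U\in U(2)$ fixes no nonzero
vector; for instance $U=-I$, or any $U\neq I$ in $SU(2)$. Then $F(\Sigma)$ is a plane or
a Clifford torus.
\end{corB}

The symmetry hypothesis holds for the products of Abresch--Langer curves \cite{AL86} and
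for the tori of Anciaux \cite{Anc06}, of Lee and Wang \cite{LW10}, of Joyce, Lee and Tsui
\cite{JLT10} and of \cite{Fam26}. Thus $T^2$ is the only Hamiltonian $F$-stable torus in
these families (Example \ref{exa-known}).

We do not obtain the full classification in $\CC^2$. The cylinder is stable and is not
balanced (Example \ref{exa-cyl}), and we have not been able to decide whether it is the
only such surface; nor does Theorem A cover non-orientable surfaces. Our next result needs
neither an orientation nor condition \eqref{eqn-int-balanced}, and holds in all dimensions.
Write $\lambda_1$ for the first nonzero eigenvalue of $-\cL$.

\begin{thmC}
Let $F:\Sigma^n\to\CC^n$ be a properly immersed Lagrangian self-shrinker with minimal
Maslov number $N\geq2$. Then
\begin{equation*}
\lambda_1\leq\frac{4n}{N^2} ,
\end{equation*}
and equality implies $|F|^2\equiv n$. If $n\geq2$ and $F$ is Hamiltonian $F$-stable, then
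$N<2\sqrt n$.
\end{thmC}

The eigenvalue bound is attained in every dimension (Example \ref{exa-lie}). It is a
quantitative form of the fact that a self-shrinker with single-valued Lagrangian angle is
a plane. For this fact see Smoczyk \cite{Smo00}, who excluded closed examples, and Chang,
Qiu and Zhang \cite{CQZ25}, who treat the Legendrian lifts of proper ones.

The self-shrinkers with $|F|^2\equiv n$ are the Hopf preimages of minimal Lagrangian
submanifolds of $\mathbb{CP}^{n-1}$. Many homogeneous minimal Lagrangians there are
Hamiltonian stable for the volume, by the work of Oh \cite{Oh90} and of Amarzaya and Ohnita
\cite{AO03}, and their preimages are natural candidates for stable compact singularity
models. Only one of the candidates survives.

\begin{thmD}
Let $F:\Sigma^n\to\CC^n$ be a closed Hamiltonian $F$-stable Lagrangian self-shrinker with
$|F|$ constant. Then its infinitesimal unitary symmetries commute, and $F$ splits locally
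as a product along the eigenspaces of each of them. In particular, $T^n$ is, up to a
unitary transformation, the only Hamiltonian $F$-stable Lagrangian self-shrinker which is
an orbit of a compact connected subgroup of\/ $U(n)$.
\end{thmD}

These four statements appear below as Theorem \ref{thm-main}, Corollary \ref{cor-sym},
Theorem \ref{thm-maslov} and Theorem \ref{thm-sphere}. The proofs of Theorems A and C rest
on the equation $\cL\theta=0$. When $\theta$ is single-valued, integrating this equation
against a function of $\theta$ shows that the angle is constant \cite{DX14},
\cite{CQZ25}. In our situation the angle has periods, and we use the phase $e^{i\theta}$ as
a test function. Its Dirichlet energy is at most $n$ times its squared norm, and the
threshold for stability is $2$, which explains the role of dimension two. The phase is not
admissible, however, until its constant and linear components have been removed, and this
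could raise its Rayleigh quotient above the threshold. We control both components by
expressing them as inner products of the single vector field $e^{i\theta}F^T$ with
mutually orthogonal fields. For a balanced surface the stability form of the corrected
phase then becomes minus a sum of two squares, see \eqref{eqn-squares}. For Theorem D we
test with the quadratic functions $z_jz_k$; on $T^2$ the function $z_1z_2$ generates the
Jacobi fields of \cite{ELS20} mentioned above.

Section \ref{sec-prelim} fixes the conventions and derives the spectral form of
Hamiltonian $F$-stability. The integral identities for the phase are proved in Section
\ref{sec-phase}. Section \ref{sec-rigid} contains the proofs of Theorem A and Corollary B,
together with examples. Theorems C and D are proved in Sections \ref{sec-maslov} and
\ref{sec-sphere}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Lagrangian self-shrinkers}

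Throughout, $\Sigma^n$ is connected and without boundary, and $F:\Sigma\to\CC^n$ is a proper
Lagrangian immersion satisfying \eqref{eqn-shrinker}. The induced metric $g$ is then
complete. We write $J$ for multiplication by $i$ in $\CC^n$, $A$ for the second fundamental
form, and $z_1,\dots,z_n$ for the components of $F$. The map $J$ interchanges the tangent
and the normal bundle together with their connections, and the cubic form
$C(X,Y,Z)=\la A(X,Y),JZ\ra$ is totally symmetric.

Given a local orientation, the Lagrangian angle is defined by
$F^*(dz_1\wedge\dots\wedge dz_n)=e^{i\theta}d\mu$, and it satisfies $H=J\n\theta$. The
closed form $d\theta$ is defined on all of $\Sigma$, and its periods form a group
$N\pi\ZZ$, where the integer $N\geq0$ is the \emph{minimal Maslov number}. If $\Sigma$ is
oriented, then $e^{i\theta}$ is a globally defined function.

Put $f=\frac12|F|^2$ and $\Div_fY=\Div Y-\la\n f,Y\ra$, so that $\cL u=\Div_f\n u$. We
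extend $\n$ and $\cL$ linearly to complex-valued functions, and denote by $X\cdot Y$ the
complex bilinear extension of $g$ to $T\Sigma\otimes\CC$. The following identities are
standard; the ones for $f$ and $\theta$ appear in Legendrian form in \cite{CQZ25}.

\begin{lem}\label{lem-basic}
On a Lagrangian self-shrinker,
\begin{gather}
\n f=F^T,\qquad \n\theta=JF^{\perp}=(JF)^T,\qquad |\n f|^2+|\n\theta|^2=2f,
\label{eqn-grad}\\
\Hess f=g+\la A,F\ra,\label{eqn-hess}\\
\cL z_j=-z_j,\qquad \cL f=n-2f,\qquad \cL\theta=0,\label{eqn-drift}\\
\n z_j\cdot\n\overline z_k=\delta_{jk},\qquad (\n f-i\n\theta)\cdot\n z_j=z_j .
\label{eqn-unitary}
\end{gather}
\end{lem}

\begin{proof}
The formulas for $\n f$ and $\Hess f$ hold on every submanifold, and
$\n\theta=-JH=JF^\perp$. This proves \eqref{eqn-grad} and \eqref{eqn-hess}. Next,
$\cL F=H-F^T=-F$ and $\cL f=n-|F^\perp|^2-|F^T|^2$. In an orthonormal frame $\{e_a\}$,
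\begin{equation*}
\Div(JF)^T=\sum_a\la Je_a,e_a\ra+\la JF,H\ra=\la F,\n\theta\ra ,
\end{equation*}
which is $\cL\theta=0$. The matrix $(dz_j(e_a))$ is unitary because $F$ is Lagrangian, and
this is the first identity in \eqref{eqn-unitary}. Finally $dz_j(\n f)$ is the $j$-th
component of $F^T$, and $dz_j(\n\theta)$ is $i$ times the $j$-th component of $F^\perp$;
the second identity follows.
\end{proof}

A properly immersed self-shrinker has Euclidean volume growth \cite{DX13}, \cite{CZ13}.
We may therefore normalise $e^{-f}d\mu$ to a probability measure $\nu$, and every power of
$|F|$ is $\nu$-integrable. For complex functions and vector fields we set
\begin{equation*}
(u,v)=\int_\Sigma u\,\overline v\,d\nu,\qquad (X,Y)=\int_\Sigma X\cdot\overline Y\,d\nu ,
\end{equation*}
with norms $\|\cdot\|$. If $Y$ and $\Div_fY$ are bounded by a polynomial in $|F|$, then
$\int_\Sigma\Div_fY\,d\nu=0$, as one sees with cut-off functions of the form $\rho(|F|/R)$.
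By Lemma \ref{lem-basic} this justifies all integrations by parts below which involve
$f$, $z_j$, $\overline z_j$, $\n\theta$ and exponentials $e^{it\theta}$. In particular,
integrating $\cL f=n-2f$ gives
\begin{equation}\label{eqn-sum}
\|\n f\|^2+\|\n\theta\|^2=n .
\end{equation}

We denote by $\cE$ the complex span of the functions $z_j$ and $\overline z_j$ on $\Sigma$,
and call its elements \emph{linear functions}. They are orthogonal to the constants, and
\begin{equation}\label{eqn-linear}
\|\n\ell\|=\|\ell\|\quad(\ell\in\cE),\qquad \|z_j\|=1 .
\end{equation}

\subsection{Hamiltonian $F$-stability}

For $x_0\in\CC^n$ and $t_0>0$ let
\begin{equation*}
\cF(F,x_0,t_0)=(4\pi t_0)^{-n/2}\int_\Sigma e^{-|F-x_0|^2/4t_0}\,d\mu .
\end{equation*}
A solution of \eqref{eqn-shrinker} gives a critical point $(F,0,\frac12)$ of $\cF$.
Consider a variation of this triple with velocity $(V,y,\tau)$, where $V$ is a normal field
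with compact support. In our normalisation the second variation formula of
\cite[Theorem 4.14]{CM12}, extended to arbitrary codimension in \cite{ALW14}, \cite{AS13},
\cite{LL15}, reads
\begin{equation}\label{eqn-second}
\frac{\cF''}{\cF}=\int_\Sigma\Bigl(-\la V,LV\ra+2\la V,y\ra-|y^\perp|^2
-4\tau\la H,V\ra-2\tau^2|H|^2\Bigr)d\nu ,
\end{equation}
where
$LV=\Delta^\perp V-\n^\perp_{\n f}V+V+\sum_{a,b}\la V,A(e_a,e_b)\ra A(e_a,e_b)$.

\begin{defi}
The self-shrinker $F$ is \emph{Hamiltonian $F$-stable} if for every real
$u\in C_c^\infty(\Sigma)$ there are $y\in\CC^n$ and $\tau\in\RR$ such that $\cF''\geq0$
for the velocity $(J\n u,y,\tau)$.
\end{defi}

Since $\Sigma$ is complete, $\cL$ is essentially self-adjoint on
$C_c^\infty(\Sigma)\subset L^2(\nu)$, see \cite{Gri09}, and its form domain is
$W^{1,2}(\nu)$. Multiplying $\cL f=n-2f$ by $u^2$ and integrating by parts gives
\begin{equation*}
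\int_\Sigma|F|^2u^2\,d\nu\leq2n\|u\|^2+4\|\n u\|^2 .
\end{equation*}
As $F$ is proper, $W^{1,2}(\nu)$ embeds compactly in $L^2(\nu)$. Hence $-\cL$ has discrete
spectrum $0=\lambda_0<\lambda_1\leq\cdots$. The next criterion is that of \cite{LZ17} and
\cite{Yan13}; we give the proof to show that it requires no bound on $A$.

\begin{pro}\label{pro-criterion}
$F$ is Hamiltonian $F$-stable if and only if every eigenfunction of $-\cL$ with eigenvalue
in $(0,2)$ is linear. In this case $\lambda_1=1$, and every $v\in W^{1,2}(\nu)$ which is
orthogonal to the constants and to $\cE$ satisfies
\begin{equation}\label{eqn-poincare}
\|\n v\|^2\geq2\|v\|^2 ,
\end{equation}
with equality only if $\cL v=-2v$.
\end{pro}

\begin{proof}
The Gauss equation, \eqref{eqn-shrinker} and \eqref{eqn-hess} give
\begin{equation*}
(\Ric+\Hess f)_{ab}=\delta_{ab}-\sum_{c,d}C_{acd}C_{bcd} .
\end{equation*}
By the symmetry of $C$, the last term of $L$ acts on $J\n u$ through the same matrix
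$\sum_{c,d}C_{acd}C_{bcd}$. The Bochner formula
$\Delta\n u-\n_{\n f}\n u=\n\cL u+(\Ric+\Hess f)(\n u)$ therefore yields
\begin{equation*}
L(J\n u)=J\n(\cL u+2u) .
\end{equation*}
Moreover $\int_\Sigma\la H,J\n u\ra\,d\nu=(\n\theta,\n u)=0$, and $y^\perp=J\n\ell$ for the
real linear function $\ell=-\la Jy,F\ra$. Thus \eqref{eqn-second} becomes
\begin{equation*}
\frac{\cF''}{\cF}=\|\cL u\|^2-2\|\n u\|^2+2(u,\ell)-\|\ell\|^2-2\tau^2\|H\|^2 .
\end{equation*}
This is largest when $\tau=0$ and $\ell$ is the orthogonal projection of $u$ onto $\cE$.
Choose an orthonormal basis $\{\varphi_k\}$ of the complement of $\CC\oplus\cE$ consisting
of real eigenfunctions, with eigenvalues $\sigma_k>0$. The maximum equals
\begin{equation*}
\sum_k\sigma_k(\sigma_k-2)(u,\varphi_k)^2 .
\end{equation*}
This expression is continuous in the graph norm of $\cL$, in which $C_c^\infty(\Sigma)$ is
dense. Hence it is nonnegative for all $u\in C_c^\infty(\Sigma)$ exactly when all
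$\sigma_k\geq2$. The remaining assertions follow by expanding $v$ in the $\varphi_k$.
\end{proof}

\section{Integral identities for the phase}\label{sec-phase}

Fix $t\in(0,1]$ with $tN\in2\ZZ$. A branch of $\theta$ on the universal cover then defines
a function $\psi=e^{it\theta}$ on $\Sigma$, and by \eqref{eqn-drift}
\begin{equation}\label{eqn-psi}
\n\psi=it\,\psi\,\n\theta,\qquad \cL\psi=-t^2|\n\theta|^2\psi .
\end{equation}
We put
\begin{equation*}
m=\int_\Sigma\psi\,d\nu,\qquad \Xi_t=\n f+it\,\n\theta .
\end{equation*}

\begin{lem}\label{lem-mean}
One has $(\psi\n f,\Xi_t)=nm$, and
\begin{equation}\label{eqn-variance}
n\|\psi-m\|^2-\|\n\theta\|^2=\|\psi\n f-m\,\Xi_t\|^2+(1-t^2)\,|m|^2\,\|\n\theta\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Integrating the second equation in \eqref{eqn-psi} gives
$\int_\Sigma\psi|\n\theta|^2d\nu=0$. We multiply $\cL f=n-|\n f|^2-|\n\theta|^2$ by $\psi$
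and integrate by parts:
\begin{equation*}
-it\int_\Sigma\psi\,\n\theta\cdot\n f\,d\nu=nm-\int_\Sigma\psi\,|\n f|^2\,d\nu .
\end{equation*}
This is the first assertion. By \eqref{eqn-sum},
$\|\Xi_t\|^2=n-(1-t^2)\|\n\theta\|^2$ and $\|\psi\n f\|^2=n-\|\n\theta\|^2$. Therefore
\begin{equation*}
\|\psi\n f-m\,\Xi_t\|^2=n-\|\n\theta\|^2-n|m|^2-(1-t^2)\,|m|^2\,\|\n\theta\|^2 ,
\end{equation*}
and \eqref{eqn-variance} follows because $\|\psi-m\|^2=1-|m|^2$.
\end{proof}

The first term on the right of \eqref{eqn-variance} vanishes only in two situations.

\begin{lem}\label{lem-equality}
If $\psi\n f=m\,\Xi_t$ on $\Sigma$, then either $|F|^2\equiv n$, or $F$ is an embedding
onto a Lagrangian plane through the origin. The second alternative holds whenever
$\n\theta\equiv0$.
\end{lem}

\begin{proof}
If $m=0$, then $f$ is constant, and $2f=n$ by \eqref{eqn-drift}. If $m\neq0$, we divide by
$m$ and separate real and imaginary parts:
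\begin{equation*}
\Bigl(\mathrm{Re}\,\frac\psi m-1\Bigr)\n f=0,\qquad
\Bigl(\mathrm{Im}\,\frac\psi m\Bigr)\n f=t\,\n\theta .
\end{equation*}
On the open set where $\n\theta\neq0$, the second equation gives $\n f\neq0$, and then the
first gives $\cos(t\theta-\arg m)=|m|$. Thus $\theta$ is locally constant on this set,
which is consequently empty.

Suppose now that $\n\theta\equiv0$. Then $F^\perp=0$, and $\Hess f=g$ by \eqref{eqn-hess}.
The proper function $f$ has a minimum point $p_0$, where $F(p_0)=\n f(p_0)=0$. Along a unit
speed geodesic $c$ from $p_0$ we get $f(c(s))=s^2/2$, that is, $|F(c(s))|=s$. Hence
$F\circ c$ is a straight ray, and $F\circ\exp_{p_0}=dF_{p_0}$. Since $\exp_{p_0}$ is onto,
$F$ maps $\Sigma$ bijectively onto the plane $dF_{p_0}(T_{p_0}\Sigma)$.
\end{proof}

We turn to the linear component of the phase. For the rest of this section $\Sigma$ is
oriented and $t=1$, and we write $w=e^{i\theta}$ and $\Xi=\Xi_1$. By \eqref{eqn-sum},
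$\|\Xi\|^2=n$.

\begin{lem}\label{lem-linear}
For every $\ell\in\cE$ one has $(\Xi,\n\ell)=0$. Moreover
\begin{equation}\label{eqn-moments}
\int_\Sigma w\,\n f\cdot\n z_j\,d\nu=2\int_\Sigma w\,z_j\,d\nu,\qquad
\int_\Sigma w\,\n f\cdot\n\overline z_j\,d\nu=0 .
\end{equation}
In particular, if $F$ is balanced, then
\begin{equation}\label{eqn-pairing}
(w\n f,\n\ell)=2\,(w,\ell)\qquad\text{for all }\ell\in\cE .
\end{equation}
\end{lem}

\begin{proof}
The functions $f-\frac n2$ and $\ell$ are eigenfunctions of $-\cL$ with eigenvalues $2$
and $1$, so that $(\n f,\n\ell)=0$. Also $(\n\theta,\n\ell)=0$, since $\Div_f\n\theta=0$.
This proves the first assertion.

From $\cL\ell=-\ell$ and $\n w=iw\n\theta$ we obtain
\begin{equation}\label{eqn-wl}
\int_\Sigma w\,\ell\,d\nu=\int_\Sigma w\;i\,\n\theta\cdot\n\ell\,d\nu\qquad(\ell\in\cE).
\end{equation}
The second identity in \eqref{eqn-unitary} and its complex conjugate are
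\begin{equation*}
\n f\cdot\n z_j=z_j+i\,\n\theta\cdot\n z_j,\qquad
\n f\cdot\n\overline z_j=\overline z_j-i\,\n\theta\cdot\n\overline z_j .
\end{equation*}
Multiplying them by $w$, integrating and using \eqref{eqn-wl} gives \eqref{eqn-moments}.
If $F$ is balanced, then $\int_\Sigma w\,\overline z_j\,d\nu=0$ for all $j$. In that case
\eqref{eqn-moments} is \eqref{eqn-pairing} for $\ell=\overline z_j$ and for $\ell=z_j$, and
these functions span $\cE$.
\end{proof}

\begin{pro}\label{pro-bessel}
Let $F$ be oriented and balanced, and write
\begin{equation}\label{eqn-decomp}
w=m+\ell+v,\qquad m\in\CC,\quad\ell\in\cE,\quad v\perp\CC\oplus\cE .
\end{equation}
Then
\begin{equation}\label{eqn-bessel}
\|\n f\|^2=n|m|^2+4\|\ell\|^2+\|w\n f-m\,\Xi-2\n\ell\|^2 .
\end{equation}
\end{pro}

\begin{proof}
By Lemmas \ref{lem-mean} and \ref{lem-linear} and by \eqref{eqn-linear}, the fields $\Xi$
and $\n\ell$ are orthogonal, and
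\begin{equation*}
(w\n f,\Xi)=m\,\|\Xi\|^2,\qquad (w\n f,\n\ell)=2\|\ell\|^2=2\|\n\ell\|^2 .
\end{equation*}
Hence $m\,\Xi+2\n\ell$ is the orthogonal projection of $w\n f$ onto their span. As $|w|=1$,
\eqref{eqn-bessel} is the theorem of Pythagoras.
\end{proof}

\section{Rigidity of balanced surfaces}\label{sec-rigid}

We first identify the spherical alternative of Lemma \ref{lem-equality} in dimension two.
The result is due to Castro and Lerma \cite{CL14}; here is a direct argument.

\begin{lem}\label{lem-clifford}
If $n=2$ and $|F|^2\equiv2$, then $F$ is a finite covering of a unitary image of\/ $T^2$.
\end{lem}

\begin{proof}
The surface is compact because $F$ is proper, and after passing to a double cover we may
assume that it is oriented. Since $F$ is normal, $e_1=JF/\sqrt2$ is a unit tangent field;
complete it to an orthonormal frame $e_1,e_2$. The Euclidean derivative
$D_Xe_1=JX/\sqrt2$ is normal for every tangent vector $X$. Hence the frame is parallel on
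$\Sigma$, and $A(e_1,X)=JX/\sqrt2$. From $H=-F=\sqrt2\,Je_1$ we get
$A(e_2,e_2)=Je_1/\sqrt2$. The fields $E_\pm=(e_1\pm e_2)/\sqrt2$ therefore satisfy
\begin{equation*}
D_{e_1}E_\pm=\frac1{\sqrt2}\,JE_\pm,\qquad D_{e_2}E_\pm=\pm\frac1{\sqrt2}\,JE_\pm .
\end{equation*}
So the two orthogonal complex lines $\CC E_\pm$ are constant. As $JF=E_++E_-$, the
component of $F$ in each of them has length one. Thus $F$ is a local diffeomorphism of a
compact surface onto a Clifford torus.
\end{proof}

\begin{thm}\label{thm-main}
Let $F:\Sigma^2\to\CC^2$ be a properly immersed, oriented, balanced Lagrangian
self-shrinker. Then $F$ is Hamiltonian $F$-stable if and only if it is an embedding onto a
Lagrangian plane or onto a unitary image of\/ $T^2$.
\end{thm}

\begin{proof}
Decompose $w=e^{i\theta}$ as in \eqref{eqn-decomp}. The three summands are orthogonal, and
so are their gradients, because $\cL\ell=-\ell$. Hence, by \eqref{eqn-sum} and
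\eqref{eqn-linear},
\begin{equation*}
\|v\|^2=1-|m|^2-\|\ell\|^2,\qquad
\|\n v\|^2=\|\n\theta\|^2-\|\ell\|^2=2-\|\n f\|^2-\|\ell\|^2 ,
\end{equation*}
so that
\begin{equation}\label{eqn-deficit}
\|\n v\|^2-2\|v\|^2=2|m|^2+\|\ell\|^2-\|\n f\|^2 .
\end{equation}
Inserting \eqref{eqn-bessel} with $n=2$ we arrive at
\begin{equation}\label{eqn-squares}
\|\n v\|^2-2\|v\|^2=-3\|\ell\|^2-\|w\n f-m\,\Xi-2\n\ell\|^2 .
\end{equation}

Suppose that $F$ is Hamiltonian $F$-stable. The left-hand side of \eqref{eqn-squares} is
nonnegative by \eqref{eqn-poincare}. Therefore $\ell=0$ and $w\n f=m\,\Xi$. By Lemmas
\ref{lem-equality} and \ref{lem-clifford}, $F$ is an embedding onto a plane or a finite
covering of a Clifford torus. In the second case $\Sigma=\RR^2/\Gamma$ with the standard
flat metric, where $\Gamma$ has finite index in $(2\pi\ZZ)^2$, and $\cL=\Delta$. The
eigenfunctions are $e^{i\xi\cdot s}$, with eigenvalue $|\xi|^2$, where $\xi$ runs through
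the lattice
\begin{equation*}
\Gamma^*=\{\xi\in\RR^2:\ \xi\cdot\Gamma\subset2\pi\ZZ\}\supset\ZZ^2 .
\end{equation*}
If the covering were nontrivial, then $\Gamma^*\neq\ZZ^2$, and $\Gamma^*$ would contain a
nonzero vector of $[-\frac12,\frac12]^2$. This gives $\lambda_1\leq\frac12$, contrary to
Proposition \ref{pro-criterion}. So $F$ is an embedding.

Conversely, on a plane $\cL$ is the Ornstein--Uhlenbeck operator. Its eigenvalues are the
nonnegative integers, and the eigenvalue $1$ belongs to the linear functions. On $T^2$ the
eigenvalues are $|\xi|^2$ with $\xi\in\ZZ^2$, and those in $(0,2)$ belong to
$z_1,z_2,\overline z_1,\overline z_2$. Both surfaces are stable by Proposition
\ref{pro-criterion}.
\end{proof}

\begin{cor}\label{cor-sym}
Let $F:\Sigma^2\to\CC^2$ be a properly immersed oriented Lagrangian self-shrinker, and
suppose that $F\circ\phi=UF$ for a diffeomorphism $\phi$ of\/ $\Sigma$ and some
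$U\in U(2)$. Put $\varepsilon=1$ if $\phi$ preserves the orientation and $\varepsilon=-1$
otherwise. If $\varepsilon$ is not an eigenvalue of $U$, then $F$ is balanced. It is then
Hamiltonian $F$-stable only if it is a plane or a Clifford torus.
\end{cor}

\begin{proof}
The map $\phi$ is an isometry which preserves $\nu$, and
$w\circ\phi=\varepsilon(\det U)\,w$. Changing variables by $\phi$ in
$b=\int_\Sigma\overline w\,F\,d\nu$ gives
\begin{equation*}
Ub=\varepsilon(\det U)\,b .
\end{equation*}
If $b\neq0$, then $\varepsilon\det U$ is one eigenvalue of $U$, and the other one is
$\varepsilon$. Hence $b=0$, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{rem}
The instability persists if the perturbations are required to be symmetric. Let a
nontrivial subgroup $G\subset SU(2)$ act on $\Sigma$ by orientation-preserving symmetries
of $F$, and suppose that $F(\Sigma)$ is neither a plane nor a Clifford torus. Then the
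right-hand side of \eqref{eqn-squares} is negative, so that $v$ has a nonzero component in
an eigenspace with eigenvalue in $(0,2)$. This component is orthogonal to $\cE$, and it is
$G$-invariant because $w$ is. For finite $G$ it is an unstable Hamiltonian direction of
the quotient self-shrinker in the Calabi--Yau cone $\CC^2/G$.
\end{rem}

\begin{exa}\label{exa-known}
Every closed self-shrinking plane curve is invariant under a nontrivial rotation
\cite{AL86}. A product of two such curves thus has an orientation-preserving symmetry
$\diag(a_1,a_2)$ with $a_1,a_2\neq1$. The tori of \cite{Anc06}, \cite{LW10} and
\cite{Fam26} are invariant under a circle subgroup of $U(2)$ with two nonzero weights, and
a connected group of symmetries preserves the orientation. The tori of \cite{JLT10} have
the form
\begin{equation*}
(s,\alpha)\longmapsto\bigl(w_1(s)\cos\alpha,\ w_2(s)\sin\alpha\bigr),
\end{equation*}
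and $\alpha\mapsto\alpha+\pi$ is an orientation-preserving symmetry with $U=-I$. By
Corollary \ref{cor-sym}, all of these tori except $T^2$ are Hamiltonian $F$-unstable.
\end{exa}

\begin{exa}\label{exa-cyl}
On the cylinder $F(s,x)=(e^{is},x)$ the eigenvalues of $-\cL$ are $k^2+j$, with $k\in\ZZ$
and $j\geq0$ the degree of a Hermite polynomial in $x$. The only one in $(0,2)$ is $1$,
with eigenfunctions $e^{\pm is}$ and $x$, so the cylinder is Hamiltonian $F$-stable. Here
$w=iz_1$ and $\int_\Sigma\overline w\,F\,d\nu=(-i,0)$. Thus the word ``balanced'' cannot be
deleted from Theorem \ref{thm-main}. The cylinder is invariant under $-I$, which reverses
its orientation, so the sign $\varepsilon$ in Corollary \ref{cor-sym} is needed as well.
\end{exa}

\begin{rem}
Identity \eqref{eqn-deficit} holds for every oriented surface, balanced or not, and its
right-hand side vanishes on the plane, the cylinder and the Clifford torus. We do not know
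whether it is negative whenever the image of $F$ is none of these three. A positive answer
would complete the classification of oriented Hamiltonian $F$-stable surfaces.
\end{rem}

\section{A sharp eigenvalue estimate}\label{sec-maslov}

\subsection{The first eigenvalue and the Maslov number}

\begin{thm}\label{thm-maslov}
Let $F:\Sigma^n\to\CC^n$ be a properly immersed Lagrangian self-shrinker, not necessarily
orientable, with minimal Maslov number $N\geq2$.
\begin{itemize}
\item[(i)] One has $\lambda_1\leq4n/N^2$, and equality implies $|F|^2\equiv n$.
\item[(ii)] If $n\geq2$ and $F$ is Hamiltonian $F$-stable, then $N<2\sqrt n$.
\end{itemize}
\end{thm}

\begin{proof}
(i) We apply Section \ref{sec-phase} with $t=2/N\leq1$. Since $N\neq0$, the function
$\psi=e^{it\theta}$ is not constant and $F$ is not a plane. By \eqref{eqn-psi} and
\eqref{eqn-variance},
\begin{equation}\label{eqn-rayleigh}
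\lambda_1\|\psi-m\|^2\leq\|\n\psi\|^2=t^2\|\n\theta\|^2\leq t^2n\,\|\psi-m\|^2 .
\end{equation}
Hence $\lambda_1\leq t^2n$. If equality holds, then the right-hand side of
\eqref{eqn-variance} vanishes, and Lemma \ref{lem-equality} gives $|F|^2\equiv n$.

(ii) Stability gives $\lambda_1=1$, so that $t^2n\geq1$. Suppose that $t^2n=1$. By (i),
$\n f=0$ and $|\n\theta|^2=n$. Then $\cL\psi=-\psi$ by \eqref{eqn-psi}, and $\psi$ is
linear by Proposition \ref{pro-criterion}. Consider the derivation
$\mathcal Du=\n\theta\cdot\n u$. By \eqref{eqn-unitary} we have $\mathcal Dz_j=iz_j$, so that
$\mathcal D^2=-1$ on $\cE$. On the other hand $\mathcal D\psi=itn\,\psi$. Therefore $tn=1$,
which together with $t^2n=1$ forces $n=1$. For $n\geq2$ we conclude that $t^2n>1$, that
is, $N^2<4n$.
\end{proof}

\begin{rem}
If $N=0$ and $\theta$ were not constant, \eqref{eqn-rayleigh} would hold for all
$t\in(0,1]$, contradicting $\lambda_1>0$. With Lemma \ref{lem-equality} this recovers the
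known fact that $N=0$ only for planes. Since $N$ is even when $\Sigma$ is orientable,
Theorem \ref{thm-maslov} shows that for $2\leq n\leq4$ every oriented Hamiltonian
$F$-stable self-shrinker other than a plane has $N=2$.
\end{rem}

\subsection{Examples and sharpness}

\begin{exa}\label{exa-lie}
For $n\geq2$ consider
\begin{equation*}
F(s,a)=\sqrt n\,e^{is}a,\qquad (s,a)\in(\RR/2\pi\ZZ)\times S^{n-1},\quad
S^{n-1}\subset\RR^n .
\end{equation*}
This is a Lagrangian self-shrinker with metric $n(ds^2+g_{S^{n-1}})$ and $d\theta=n\,ds$,
so that $N=2n$. The eigenvalues of $-\cL=-\Delta$ are
\begin{equation*}
\frac1n\bigl(k^2+j(j+n-2)\bigr),\qquad k\in\ZZ,\quad j\geq0 .
\end{equation*}
Thus $\lambda_1=1/n=4n/N^2$. The immersion is a double cover of its embedded image, on
which $N=n$ and only the pairs with $k\equiv j\pmod 2$ occur. There
$\lambda_1=\min\{1,4/n\}$, so that for $n\geq4$ equality in Theorem \ref{thm-maslov} (i) is
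also attained by an embedded self-shrinker. For $n=1$ it is attained by the circle.
\end{exa}

\section{Rigidity of homogeneous self-shrinkers}\label{sec-sphere}

Let $\mathfrak k$ be the real vector space of Hermitian $n\times n$ matrices $B$ for which
$JBF$ is tangent to $\Sigma$ at every point. The matrices $iB$ with $B\in\mathfrak k$ are
the \emph{infinitesimal unitary symmetries} of $F$. The bracket of two vector fields
tangent to a submanifold is again tangent to it, so that
\begin{equation}\label{eqn-bracket}
i[B,B']\in\mathfrak k\qquad\text{for }B,B'\in\mathfrak k .
\end{equation}
Since $\n\la BF,F\ra=2(BF)^T$ and $F$ is Lagrangian, a Hermitian matrix $B$ belongs to
$\mathfrak k$ exactly when $\la BF,F\ra$ is constant.

\begin{thm}\label{thm-sphere}
Let $F:\Sigma^n\to\CC^n$ be a closed Hamiltonian $F$-stable Lagrangian self-shrinker with
$|F|$ constant.
\begin{itemize}
\item[(i)] If $B\in\mathfrak k$ has the eigenspaces $V_1,\dots,V_r$, then $F$ is locally a
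product of Lagrangian self-shrinkers in $V_1,\dots,V_r$.
\item[(ii)] Any two elements of\/ $\mathfrak k$ commute.
\item[(iii)] If $F(\Sigma)$ is an orbit of a compact connected subgroup of\/ $U(n)$, then
it is a unitary image of\/ $T^n$.
\end{itemize}
The embedded torus $T^n$ is Hamiltonian $F$-stable.
\end{thm}

\begin{proof}
(i) By \eqref{eqn-drift}, $|F|^2\equiv n$. Choose unitary coordinates in which
$B=\diag(b_1,\dots,b_n)$, and put
\begin{equation*}
\kappa_{jk}=\int_\Sigma|z_j|^2|z_k|^2\,d\nu-1 .
\end{equation*}
As $\|z_j\|=1$, this is the covariance matrix of the functions $|z_j|^2$. The two functions
$\sum_j|z_j|^2$ and $\sum_jb_j|z_j|^2$ are constant. Hence $\sum_k\kappa_{jk}=0$ for every
$j$ and $\sum_{j,k}b_jb_k\kappa_{jk}=0$, and these relations combine to
\begin{equation}\label{eqn-cov}
\sum_{j\neq k}\kappa_{jk}\,(b_j-b_k)^2=0 .
\end{equation}

We claim that $\kappa_{jk}\leq0$ for $j\neq k$. The derivation
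$\mathcal Du=\n\theta\cdot\n u$ is skew-symmetric in $L^2(\nu)$, because
$\Div_f\n\theta=0$. Since $\n f=0$, \eqref{eqn-unitary} gives $\mathcal Dz_j=iz_j$. Thus
$z_jz_k$ is an eigenfunction of $\mathcal D$ with eigenvalue $2i$, and it is orthogonal to
$\CC\oplus\cE$, where the eigenvalues are $0$ and $\pm i$. For $j\neq k$,
\eqref{eqn-unitary} also gives $|\n(z_jz_k)|^2=|z_j|^2+|z_k|^2$. Inequality
\eqref{eqn-poincare} for $v=z_jz_k$ now reads $2\geq2(1+\kappa_{jk})$, which is the claim.

By \eqref{eqn-cov}, $\kappa_{jk}=0$ whenever $b_j\neq b_k$. For such a pair equality holds
in \eqref{eqn-poincare}, so that $\cL(z_jz_k)=-2z_jz_k$. Comparing with
\begin{equation*}
\cL(z_jz_k)=-2z_jz_k+2\,\n z_j\cdot\n z_k
\end{equation*}
we find $\n z_j\cdot\n z_k=0$. We also have $\n z_j\cdot\n\overline z_k=0$. Together these
say that $\la x^T,y^T\ra=0$ at every point of $\Sigma$, for all constant vectors $x,y$ in
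different eigenspaces of $B$. The orthogonal projection onto a tangent plane $P$ of $F$
therefore preserves each $V_\alpha$, and
\begin{equation}\label{eqn-split}
P=\bigoplus_\alpha\,(P\cap V_\alpha),\qquad BP\subset P .
\end{equation}
Each $P\cap V_\alpha$ is isotropic, and hence Lagrangian in $V_\alpha$ by a count of
dimensions. So the $V_\alpha$-component of $F$ has constant rank $\dim_\CC V_\alpha$, and
it maps a small neighbourhood of a given point onto a Lagrangian submanifold
$\Sigma_\alpha\subset V_\alpha$. On this neighbourhood $F$ is a local diffeomorphism into
$\Sigma_1\times\dots\times\Sigma_r$, and equation \eqref{eqn-shrinker} for the product is
the same equation for each factor.

(ii) Let $B,B'\in\mathfrak k$ and let $P$ be a tangent plane. By \eqref{eqn-bracket} and
\eqref{eqn-split}, both $[B,B']$ and $i[B,B']$ map $P$ into itself. Hence
$[B,B']P\subset P\cap JP=0$. As $P$ spans $\CC^n$ over $\CC$, we get $[B,B']=0$.

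(iii) By (ii) we may assume that all matrices in $\mathfrak k$ are diagonal. On an orbit
the vectors $JBF$ with $B\in\mathfrak k$ span the tangent space, so that
$\dim\mathfrak k\geq n$. Thus $\mathfrak k$ consists of all real diagonal matrices, and
every $|z_j|^2$ is constant. The constants equal $1$ by \eqref{eqn-linear}, and
$F(\Sigma)=T^n$.

Finally, the eigenvalues of $-\cL$ on $T^n$ are $|\xi|^2$ with $\xi\in\ZZ^n$. Those in
$(0,2)$ belong to the functions $z_j$ and $\overline z_j$, so $T^n$ is stable by
Proposition \ref{pro-criterion}.
\end{proof}

\begin{exa}
Let $M\subset\mathbb{CP}^{n-1}$ be a closed connected minimal Lagrangian submanifold which
is invariant under a connected non-abelian subgroup of $SU(n)$. Its Hopf preimage in the
sphere of radius $\sqrt n$ is a Lagrangian self-shrinker, and it is Hamiltonian
$F$-unstable by Theorem \ref{thm-sphere} (ii). This applies to $\mathbb{RP}^{n-1}$ for
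$n\geq3$ and to the irreducible symmetric examples of \cite{AO03}, although these are
Hamiltonian stable for the volume in $\mathbb{CP}^{n-1}$.
\end{exa}

\end{document}
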